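# The Capacity Region of the Gaussian Many-to-One Interference Channel to Within Two Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresler, Parekh and Tse determined the capacity region of the Gaussian many-to-one interference channel with $K$ interferers to within $O(K\log K)$ bits per user. We determine it to within two bits for the user who suffers interference and one bit for every other user, for all $K$ and all channel gains. This requires a different region: we show that their outer bound can be $(\frac12-o(1))K\log K$ bits per user away from capacity. Our converse rests on an inequality for the minimum mean-square error (MMSE) of a sum of independent vectors, which lets us round any code to a mixture of layered lattice codes. We also reduce the gap for the one-to-many channel from $(2K+1,1,\dots,1)$ to $(0,1,\dots,1)$.

## 1. Introduction

Logarithms are to base 2 and rates are in bits per complex channel use. We write $\log^+x=\log\max(x,1)$. Inequalities and positive parts of vectors are coordinatewise.

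We consider networks with finitely many users, of the form
$$Y_k=X_k+\sum_{i\in\Gamma(k)}X_i+Z_k,\qquad Z_k\sim\mathcal{CN}(0,N_k).\tag{1}$$
Here $\Gamma(k)$ is the set of users interfering at receiver $k$, the noise is i.i.d. in time with $N_k>0$, and $X_k$ has average power at most $P_k>0$. Messages are independent, and $\mathcal C$ is the usual capacity region.

The *many-to-one channel* has users $0,\dots,K$, with $\Gamma(0)=\{1,\dots,K\}$ and $\Gamma(i)=\varnothing$ for $i\ge1$. Rescaling inputs and outputs puts a channel with arbitrary nonzero complex gains in the form (1), with
$$N_0=1,\qquad P_0=\mathsf{SNR}_0,\qquad P_i=\mathsf{INR}_i,\qquad N_i=\mathsf{INR}_i/\mathsf{SNR}_i .$$
A zero gain only silences or decouples a user. The *one-to-many channel* has $\Gamma(0)=\varnothing$ and $\Gamma(i)=\{0\}$ for $i\ge1$, and is normalized similarly.

### Previous results

For $K=1$, Etkin, Tse and Wang [2] give a one-bit approximation. For $K\ge2$ and arbitrary gains, the best results I know of are those of Bresler, Parekh and Tse [1], whose constants are quoted here from the arXiv version. They obtain a gap of $(2K+5)\log K$ bits per user for the many-to-one channel, and $(2K+1,1,\dots,1)$ for the one-to-many channel. Both proofs compare the channel with a linear deterministic model.

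Other results restrict the gains. Jovičić, Wang and Viswanath [3] treat direct gains that exceed the cross gains. Zhu and Gastpar [4] obtain gaps independent of $K$ for certain symmetric channels. The sum capacity is known in several special regimes [5, 6]. The preprint [7] constructs regions from Gaussian signalling in a model that also prescribes the input ensemble. Here codes are unrestricted, and Han–Kobayashi coding with Gaussian codebooks is known to lose an unbounded amount [1].

### New results

A **schedule** for the many-to-one channel consists of an integer $m\ge0$ and numbers
$$0=a_0\le b_1\le a_1\le\dots\le b_m\le a_m\le P_0,$$
$$0\le p_{i1}\le\dots\le p_{im}\le p_{i,m+1}=P_i\qquad(1\le i\le K),$$
such that
$$1+\sum_{i=1}^Kp_{ij}\le b_j\qquad(1\le j\le m).$$
Its rate vector is
$$r_0=\sum_{j=1}^m\log\frac{a_j}{b_j},\qquad r_i=\sum_{j=1}^{m+1}\log^+\frac{p_{ij}}{\max(N_i,a_{j-1})}.\tag{2}$$
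Let $\mathcal L$ be the convex hull of the nonnegative vectors dominated by the rate vector of some schedule with $m\le K+1$. This set is compact.

**Theorem 1 (main result).** *For every $K$ and all channel gains, the many-to-one channel satisfies $\mathcal L\subseteq\mathcal C$ and*
$$R\in\mathcal C\quad\Longrightarrow\quad\bigl(R-(2,1,\dots,1)\bigr)^+\in\mathcal L .$$

No coding scheme can come this close to the outer bound of [1].

**Theorem 2.** *Let $K>w\ge3$ be integers. There are a many-to-one channel and a vector $R^*$ in the outer bound of [1] with the following properties.*

*(a) If $(R^*-g\mathbf 1)^+\in\mathcal C$, then $g\ge\frac{K-w}{2}\log\frac we-3$.*

*(b) The vector $R^*-\mathbf 1$ is achievable in the one-to-many channel obtained by exchanging transmitters and receivers.*

Taking $w=\lceil K/\log K\rceil$ gives $g\ge(\frac12-o(1))K\log K$. Together with [1], this shows that the worst-case error of the deterministic model is $\Theta(K\log K)$. The same holds for the error in the approximate reciprocity of the two Gaussian channels.

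For the one-to-many channel, let $s_1<\dots<s_q$ be the distinct numbers among $N_0$, $N_i$ and $N_i+P_i$ $(1\le i\le K)$. Given $0=p_0\le p_1\le\dots\le p_q=P_0$, with $p_j=0$ whenever $s_j<N_0$, put
$$r_0=\sum_{j=1}^q\log\frac{s_j+p_j}{s_j+p_{j-1}},\qquad r_i=\sum_{j:\,N_i\le s_j<N_i+P_i}\log\frac{s_{j+1}+p_j}{s_j+p_j}.\tag{3}$$

**Theorem 3.** *In the one-to-many channel, every vector (3) is achievable. Every $R\in\mathcal C$ satisfies $R\le r+(0,1,\dots,1)$ for some vector $r$ of the form (3).*

### Method and credit

Lattice alignment on the signal scale comes from [1]. Our code also uses lattice chains [12], dithering [13] and multistage decoding [14]. Describing a code by its MMSE at every noise level follows [8, 15], and maximal correlation was used for Fisher information inequalities in [16].

The main new steps are Lemma 5 and the rounding argument of Section 4. They match a code that loses nothing per layer. This matters because there can be order $K$ layers.

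Theorem 3 uses only standard tools. It is close in spirit to [15] and to the one-bit result for compound interference channels in [17].

## 2. A general form of the main theorem

Let $\ell$ be the scale-invariant measure $d\ell=du/(u\ln2)$ on $(0,\infty)$, so that $\ell((a,b))=\log(b/a)$. Given open sets $B_k\subseteq(0,P_k)$, one for each user, put
$$\sigma_i(u)=\sup\bigl(B_i\cap(0,u]\bigr),\qquad\sup\varnothing=0 .$$
Call the family $(B_k)$ **admissible** if
$$N_k+\sum_{i\in\Gamma(k)}\sigma_i(u)\le u\qquad\text{for all $k$ and all }u\in B_k.\tag{4}$$
Think of $B_k$ as the set of power levels that user $k$ occupies. Condition (4) says that each of these levels must clear the noise plus all the interference lying below it. It implies $B_k\subseteq(N_k,P_k)$. It also implies $B_k\cap B_i=\varnothing$ for $i\in\Gamma(k)$, since $\sigma_i(u)=u$ on $B_i$.

Let $\mathcal A$ be the closed convex hull of the vectors $(\ell(B_k))_k$ over all admissible families. It is compact. Shrinking the sets preserves (4), so $0\le r'\le r\in\mathcal A$ implies $r'\in\mathcal A$.

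Call the network **one-sided** if no user both causes and suffers interference, that is, if $i\in\Gamma(k)$ implies $\Gamma(i)=\varnothing$.

**Theorem 4.** *In a one-sided network (1), let $g_k=1$ if $\Gamma(k)=\varnothing$ and $g_k=2$ otherwise. Then $\mathcal A\subseteq\mathcal C$, and $(R-g)^+\in\mathcal A$ for every $R\in\mathcal C$.*

This covers every one-sided network with arbitrary gains whose transmitter–receiver graph is a forest, because all gains on a forest can be rescaled to 1.

Sections 3–5 prove Theorem 4. Section 6 shows that $\mathcal A=\mathcal L$ for the many-to-one channel, which gives Theorem 1.

We identify a block of $n$ complex symbols with a vector in $\mathbb R^D$, $D=2n$, and multiply all signals by $\sqrt2$. Then $Z_k\sim\mathcal N(0,N_kI)$ and the power constraint is $P_k$ per real coordinate.

## 3. An MMSE inequality for sums

For random vectors in $\mathbb R^D$, write $\langle U,V\rangle=\frac1D\mathbb E[U\cdot V]$ and $\|U\|^2=\langle U,U\rangle$. Let $G$ be a standard Gaussian vector independent of the signals. For $\|X\|<\infty$ and $s>0$, define
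$$d_X(s)=\bigl\|G-\mathbb E[G\mid X+\sqrt s\,G]\bigr\|^2=\frac1s\bigl\|X-\mathbb E[X\mid X+\sqrt s\,G]\bigr\|^2 .$$
We use four standard facts.

**(F1)** If $\|X\|^2\le P$, then $0\le d_X(s)\le P/(P+s)$, by comparison with a linear estimator. The upper bound is attained by $X\sim\mathcal N(0,PI)$.

**(F2)** If $X$ and $Y$ are independent, then $d_{X+Y}(s)\ge d_X(s)$. This follows by revealing $Y$ to the estimator.

**(F3)** (I-MMSE formula [8].) The function $d_X$ is continuous, and for $0<s<t$,
$$I(X;X+\sqrt s\,G)=n\int_s^\infty d_X\,d\ell,$$
$$h(X+\sqrt t\,G)-h(X+\sqrt s\,G)=n\int_s^t(1-d_X)\,d\ell .$$

**(F4)** (Gebelein's inequality [10].) Let $G_1,G_2$ be jointly Gaussian standard vectors with cross-covariance $\rho I$, where $\rho\ge0$. If $f_1(G_1)$ and $f_2(G_2)$ are centred and square integrable, then
$$\langle f_1(G_1),f_2(G_2)\rangle\le\rho\,\|f_1(G_1)\|\,\|f_2(G_2)\| .$$
This holds in every dimension, because Hermite components of degree $j\ge1$ correlate with the factor $\rho^j$.

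**Lemma 5.** *Let $X_1,\dots,X_k$ be independent and square integrable, and let $s_1,\dots,s_k>0$. If $\max_is_i\le s\le\sum_is_i$, then*
$$d_{X_1+\dots+X_k}(s)\ge\min_i d_{X_i}(s_i).$$

The case $s=\sum_i s_i$ follows from Stam's inequality [9]. We need the whole interval, and $d_X$ is not monotone in general. The proof therefore splits the noise into correlated parts.

*Proof.* Consider first two vectors $X,Y$, with noise levels $a,b$ and $\max(a,b)\le s\le a+b$. Put $\delta_1=d_X(a)$ and $\delta_2=d_Y(b)$. We may assume $\delta_1,\delta_2>0$. By (F2), we may also assume $s>\max(a,b)$.

Write $a=s\cos^2\phi$ and $b=s\cos^2\psi$ with $\phi,\psi\in(0,\pi/2)$. The condition $s\le a+b$ says that $\phi+\psi\le\pi/2$. Let $G'$ be a further independent standard Gaussian vector, and set
$$G_1=G\cos\phi+G'\sin\phi,\qquad G_2=G\cos\psi-G'\sin\psi .$$
These are standard Gaussian vectors with correlation $\rho=\cos(\phi+\psi)\ge0$. We have $G=c_1G_1+c_2G_2$, where
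$$c_1=\frac{\sin\psi}{\sin(\phi+\psi)}>0,\qquad c_2=\frac{\sin\phi}{\sin(\phi+\psi)}>0 .$$
Computing $\|G\|^2$ in two ways gives
$$c_1^2+c_2^2+2c_1c_2\rho=1,\qquad c_1\cos\phi+c_2\cos\psi=1.\tag{5}$$

Define the estimation errors
$$\xi_1=G_1-\mathbb E[G_1\mid X+\sqrt a\,G_1],\qquad\xi_2=G_2-\mathbb E[G_2\mid Y+\sqrt b\,G_2].$$
They are centred, and $\|\xi_j\|^2=\langle G_j,\xi_j\rangle=\delta_j$. Let $V=X+Y+\sqrt s\,G$. Then
$$V=(X+\sqrt a\,G_1)+Y+\sqrt s\,(G-G_1\cos\phi),$$
and the pair $(Y,\,G-G_1\cos\phi)$ is independent of $(X,G_1)$. Hence
$$\mathbb E[\xi_1\mid V]=0,\qquad\langle G,\xi_1\rangle=\delta_1\cos\phi .$$
In the same way, $\mathbb E[\xi_2\mid V]=0$ and $\langle G,\xi_2\rangle=\delta_2\cos\psi$.

Given $(G_1,G_2)$, the errors $\xi_1,\xi_2$ are independent, with conditional means $\mathbb E[\xi_1\mid G_1]$ and $\mathbb E[\xi_2\mid G_2]$. So (F4) gives
$$\langle\xi_1,\xi_2\rangle=\bigl\langle\mathbb E[\xi_1\mid G_1],\mathbb E[\xi_2\mid G_2]\bigr\rangle\le\rho\sqrt{\delta_1\delta_2}.$$
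Put $\xi=c_1\xi_1/\sqrt{\delta_1}+c_2\xi_2/\sqrt{\delta_2}$. Then $\mathbb E[\xi\mid V]=0$, and $\|\xi\|\le1$ by (5). By Cauchy–Schwarz and (5),
$$\begin{aligned}\sqrt{d_{X+Y}(s)}&\ge\langle G-\mathbb E[G\mid V],\xi\rangle=\langle G,\xi\rangle\\&=c_1\sqrt{\delta_1}\cos\phi+c_2\sqrt{\delta_2}\cos\psi\ \ge\ \min(\sqrt{\delta_1},\sqrt{\delta_2}).\end{aligned}$$
This proves the case $k=2$. The case $k=1$ is trivial.

For $k>2$, let $s'=\min(s,\,s_1+\dots+s_{k-1})$. The induction hypothesis applies to $X_1,\dots,X_{k-1}$ at level $s'$. Since $\max(s',s_k)\le s\le s'+s_k$, the two-vector case completes the proof. ∎

## 4. The converse of Theorem 4

Fix a block length $n$ and independent inputs with $\|X_k\|^2\le P_k$. Put $W_k=Z_k+\sum_{i\in\Gamma(k)}X_i$. We construct a random admissible family such that
$$\tfrac1nI(X_k;Y_k)\le\mathbb E\,\ell(B_k)+g_k\qquad\text{for every }k.\tag{6}$$

Let $\theta$ be uniform on $(0,1)$ and let $\nu=(1-\theta)/\theta$. In this section $\mathbb E$ averages over $\theta$. Since $\theta=1/(1+\nu)$,
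$$\frac{P}{P+\nu u}>\theta\iff u<P,\qquad\text{and}\qquad\frac{P}{P+\nu P}=\theta.\tag{7}$$
Moreover,
$$\mathbb E\log^+\nu=\mathbb E\log^+\frac1\nu=\int_0^{1/2}\log\frac{1-\theta}{\theta}\,d\theta=1.\tag{8}$$

Using the same $\theta$ for all users, define
$$B_k=\begin{cases}\{u>N_k:\ d_{X_k}(\nu u)>\theta\}&\text{if }\Gamma(k)=\varnothing,\\[2pt]\{0<u<P_k:\ d_{W_k}(\nu u)<\theta\}&\text{if }\Gamma(k)\ne\varnothing.\end{cases}$$
These conditions are open jointly in $(\theta,u)$. So the sets $B_k$ are open and Fubini's theorem applies below.

**Step 1: the family is admissible for every $\theta$.** If $\Gamma(k)=\varnothing$, then (F1) and (7) give $B_k\subseteq(N_k,P_k)$, which is all that is required.

Let $\Gamma(k)\ne\varnothing$, and suppose that (4) fails at some $u\in B_k$. Let $T=\{i\in\Gamma(k):\sigma_i(u)>0\}$. For $i\in T$, choose $u_i\in B_i\cap(0,u]$ so close to $\sigma_i(u)$ that $N_k+\sum_{i\in T}u_i\ge u$. Put $u_*=\min(N_k,u)$. The numbers $u_*$ and $u_i$ $(i\in T)$ are each at most $u$, and their sum is at least $u$.

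The network is one-sided, so $d_{X_i}(\nu u_i)>\theta$ for $i\in T$. By (F1) and (7), $d_{Z_k}(\nu u_*)\ge\theta$. Now (F2) and Lemma 5 give
$$d_{W_k}(\nu u)\ge d_{Z_k+\sum_{i\in T}X_i}(\nu u)\ge\theta .$$
This contradicts $u\in B_k$.

**Step 2: users with $\Gamma(k)=\varnothing$.** By (F3), the scale invariance of $\ell$, and (8),
$$\begin{aligned}\tfrac1nI(X_k;Y_k)&=\int_{N_k}^\infty d_{X_k}\,d\ell=\mathbb E\,\ell\{s>N_k:d_{X_k}(s)>\theta\}\\&=\mathbb E\,\ell\{u>N_k/\nu:d_{X_k}(\nu u)>\theta\}\\&\le\mathbb E\,\ell(B_k)+\mathbb E\log^+\nu=\mathbb E\,\ell(B_k)+1 .\end{aligned}$$

**Step 3: users with $\Gamma(k)\ne\varnothing$.** We first replace $X_k$ by a Gaussian input at a cost of one bit, following Zamir and Erez [11]. Write $W'=W_k+\sqrt{P_k}\,G$. Then
$$h(X_k+W_k)\le h(X_k+W')=h(W')+I(X_k;X_k+W').$$
The last term is at most $I(X_k;X_k+\sqrt{P_k}\,G)\le n$. Therefore
$$I(X_k;Y_k)\le n+h(W_k+\sqrt{P_k}\,G)-h(W_k).\tag{9}$$

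Since $W_k$ contains the Gaussian summand $Z_k$, (F3) shows that $h(W_k+\sqrt s\,G)\to h(W_k)$ as $s\downarrow0$. Applying (F3) to $W_k$ in (9), we get
$$\begin{aligned}\tfrac1nI(X_k;Y_k)&\le1+\int_0^{P_k}(1-d_{W_k})\,d\ell\\&=1+\mathbb E\,\ell\{0<u<P_k/\nu:d_{W_k}(\nu u)<\theta\}\\&\le1+\mathbb E\,\ell(B_k)+\mathbb E\log^+\frac1\nu=\mathbb E\,\ell(B_k)+2 .\end{aligned}$$
This proves (6).

**Step 4: conclusion.** By Step 1, the vector $(\mathbb E\,\ell(B_k))_k$ lies in the compact convex set $\mathcal A$. If $R$ is achievable, Fano's inequality gives a sequence of independent inputs with $R_k\le\frac1nI(X_k;Y_k)+o(1)$. By (6) and compactness, $R\le r+g$ for some $r\in\mathcal A$. Hence $(R-g)^+\in\mathcal A$. Since $\mathcal A$ is closed, the same holds for limits of achievable vectors. ∎

## 5. Achievability in Theorem 4

### Lattices

We use Theorem 2 of Nam, Chung and Lee [12]. For any finite set of positive levels $v$, it gives lattices $\Lambda_v\subset\mathbb R^D$, with $\Lambda_{v'}\subseteq\Lambda_v$ whenever $v\le v'$. As $D\to\infty$, each $\Lambda_v$ is Rogers-good and Poltyrev-good, and its second moment per dimension tends to $v$. In terms of the Voronoi cell $\mathcal V_v$, this gives:

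- **(L1)** $\operatorname{vol}(\mathcal V_v)^{2/D}\to2\pi ev$.
- **(L2)** $\mathcal V_v$ lies in the centred ball of radius $\sqrt{D(v+o(1))}$.
- **(L3)** For fixed $v'<v$, the probability that $\sqrt{v'}\,G\notin\mathcal V_v$ is exponentially small in $D$.

On the ball in (L2), the $\mathcal N(0,vI)$ density is at least $(2\pi ev)^{-D/2}e^{-o(D)}$. With (L1), this yields the following bound, as in [13]:

- **(L4)** The uniform density on $\mathcal V_v$ is at most $e^{o(D)}$ times the $\mathcal N(0,vI)$ density.

Fix an admissible family. Each $B_k$ is a countable disjoint union of open intervals. Keep finitely many of them and choose a compact subinterval of each, called a *layer*. This can be done with arbitrarily small loss of $\ell$-measure. Take a lattice chain whose levels are the endpoints of all the layers.

### Encoding

Let user $k$ have layers $[\alpha_1,\beta_1],\dots,[\alpha_J,\beta_J]$, in increasing order. Its $j$th submessage is a point $t_j\in\Lambda_{\alpha_j}\cap\mathcal V_{\beta_j}$. There are $\operatorname{vol}(\mathcal V_{\beta_j})/\operatorname{vol}(\mathcal V_{\alpha_j})$ such points, so by (L1) its rate tends to $\log(\beta_j/\alpha_j)$.

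Let $U_{kj}$ be independent dithers, uniform on $\mathcal V_{\beta_j}$ and known to all. Define
$$x_k^0=0,\qquad x_k^j=(x_k^{j-1}+t_j+U_{kj})\bmod\Lambda_{\beta_j},$$
and transmit $X_k=x_k^J$. For $j\ge1$, the vector $x_k^j$ is uniform on $\mathcal V_{\beta_j}$. Vectors belonging to different users are independent. Since $\beta_J<P_k$, (L2) shows that every codeword meets the power constraint for large $D$.

We have $x_k^l-x_k^{l-1}-U_{kl}\in\Lambda_{\alpha_l}$. Hence, if all layers of user $k$ with index greater than $j$ lie above a level $v$ of the chain, then
$$X_k\equiv x_k^j+\sum_{l>j}U_{kl}\pmod{\Lambda_v}.\tag{10}$$

### Decoding

Receiver $k$ decodes its layers from the bottom up. Suppose it knows $t_1,\dots,t_{j-1}$, and therefore $x_k^{j-1}$. Write $[\alpha,\beta]$ for its $j$th layer, and choose $u<\alpha$ with $[u,\beta]\subset B_k$.

For $i\in\Gamma(k)$, the set $B_i$ misses $[u,\beta]$. So each layer of user $i$ lies below $u$ or above $\beta$. Let $j_i$ be the number lying below $u$. Let $v_i$ be the upper endpoint of the highest of these, with $v_i=0$ if there is none. Then $v_i\le\sigma_i(u)$, and (4) gives
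$$N_k+\sum_{i\in\Gamma(k)}v_i\le u<\alpha.\tag{11}$$

Apply (10) with $v=\beta$ to user $k$ and to each interferer. After subtracting $x_k^{j-1}$ and the known dithers from $Y_k$, the receiver has
$$t_j+\widetilde Z\pmod{\Lambda_\beta},\qquad\text{where }\widetilde Z=Z_k+\sum_{i\in\Gamma(k)}x_i^{j_i}.$$
It quantizes to $\Lambda_\alpha$ and reduces modulo $\Lambda_\beta$. This returns $t_j$ whenever $\widetilde Z\in\mathcal V_\alpha$.

By independence and (L4), the density of $\widetilde Z$ is at most $e^{o(D)}$ times that of $\mathcal N(0,(N_k+\sum_i v_i)I)$. By (11) and (L3), $\Pr(\widetilde Z\notin\mathcal V_\alpha)\to0$.

A union bound over the finitely many layers shows that the total error probability tends to zero. Some fixed choice of dithers does at least as well as the average. Thus $(\ell(B_k))_k\in\mathcal C$. Time sharing and closure give $\mathcal A\subseteq\mathcal C$, which completes the proof of Theorem 4. ∎

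## 6. Proof of Theorem 1

It remains to show that $\mathcal A=\mathcal L$ for the many-to-one channel.

**From schedules to families.** Given a schedule, put
$$B_0=\bigcup_{j=1}^m(b_j,a_j),\qquad B_i=\bigcup_{j=1}^{m+1}\bigl(\max(N_i,a_{j-1}),\,p_{ij}\bigr),$$
where $(x,y)$ is empty if $x\ge y$. The unions are disjoint, because $p_{ij}\le b_j\le a_j$ for $j\le m$. For $u\in(b_j,a_j)$ we have $\sigma_i(u)\le p_{ij}$, so (4) holds. The measures of these sets are the rates (2). Hence $\mathcal L\subseteq\mathcal A$.

**From families to schedules.** Take an admissible family. Since $\mathcal L$ is closed, we may shrink $B_0$ to finitely many intervals $(b_1,a_1),\dots,(b_m,a_m)$, in increasing order. Put $p_{ij}=\sigma_i(b_j)$ for $j\le m$. Letting $u\downarrow b_j$ in (4) gives $1+\sum_ip_{ij}\le b_j$, so this is a schedule. Since $B_i$ misses $B_0$,
$$B_i\subseteq\bigcup_{j=1}^{m+1}\bigl[\max(N_i,a_{j-1}),\,p_{ij}\bigr].$$
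The rate vector of the schedule therefore dominates $(\ell(B_k))_k$.

**Bounding $m$.** Let $F=\{N_1,\dots,N_K,P_0\}$. Call an index $j\ge1$ *free* if $a_j\notin F$.

Take a free index $j$. With everything else fixed, $a_j$ may vary over $[b_j,b_{j+1}]$, where we set $b_{m+1}=P_0$. Let $a^-\le a_j\le a^+$ be the nearest points of $F\cup\{b_j,b_{j+1}\}$ on either side. No $N_i$ lies strictly between them, so every rate in (2) is a convex function of $\log a_j$ on this range. The rate vector is thus dominated by a convex combination of the rate vectors at $a_j=a^-$ and $a_j=a^+$.

At each of these two endpoints, one of the following holds.

1. $a_j\in F$.
2. $a_j=b_j$. Delete $a_j$, $b_j$ and all $p_{ij}$. The rate $r_0$ is unchanged. The $j$th and $(j+1)$st intervals of user $i$ are replaced by one interval containing both, so $r_i$ does not decrease.
3. $j<m$ and $a_j=b_{j+1}$. Delete $a_j$, $b_{j+1}$ and all $p_{i,j+1}$. Two adjacent intervals of user 0 merge. The deleted terms of $r_i$ were zero, so no rate changes.

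In each case the number of free indices drops. By induction, every schedule is dominated by a convex combination of schedules with no free index. In such a schedule, delete the indices with $a_j=b_j$ as in case 2. The remaining $a_j$ are distinct elements of $F$, so $m\le K+1$. Hence $\mathcal A\subseteq\mathcal L$. ∎

## 7. Proof of Theorem 2

Let $m=K-w$. Choose $0<\varepsilon\le1/(w+1)$ so small that
$$\frac{(1-\varepsilon)\,m\log(w/e)}{2+(2m-1)\varepsilon}\ge\frac m2\log\frac we-1.\tag{12}$$
Choose an integer $L\ge\varepsilon^{-1}\log w$ and put $\lambda=2^L$. For $1\le j\le m$, let
$$O_j=(\lambda^{2j-2},\lambda^{2j-1}),\qquad E_j=(\lambda^{2j-1},\lambda^{2j}).$$

User 0 and $w$ *wide* interferers have $(N_k,P_k)=(1,\lambda^{2m})$. There are also $m$ *narrow* interferers, the $j$th having $(N_k,P_k)=(\lambda^{2j-2},\lambda^{2j-1})$. Let $R^*$ give rate $mL$ to user 0 and to each wide user, and rate $L$ to each narrow user.

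In the deterministic channel of [1], $R^*$ is achieved by giving the levels in each $E_j$ to user 0 and those in each $O_j$ to the interferers. The Gaussian outer bound of [1] contains the deterministic capacity region [1, §5.2], so it contains $R^*$.

**Part (a).** Give weight $\mu_0=1$ to user 0, weight $(1-\varepsilon)/w$ to each wide user, and weight $2\varepsilon$ to each narrow user. The total weight is $M=2+(2m-1)\varepsilon$.

Fix an admissible family. Let $\Phi=\sum_k\mu_k\mathbf 1_{B_k}$, and let $f(u)$ be the fraction of wide users whose sets contain $u$. Let $\Phi^*$ equal $1+\varepsilon$ on each $O_j$ and $1$ on each $E_j$. Then $\int\Phi^*d\ell=\mu\cdot R^*$. Since $B_0$ misses all the other sets, on these intervals we have $\Phi\le\Phi^*$, and
$$\Phi^*-\Phi\ge(1-\varepsilon)(1-f)\quad\text{outside }B_0.\tag{13}$$

We claim that for each $j$,
$$\Delta_j:=\int_{O_j\cup E_j}(\Phi^*-\Phi)\,d\ell\ge(1-\varepsilon)\log\frac we.\tag{14}$$

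If $B_0$ misses $E_j$, then $\Phi^*-\Phi\ge\varepsilon$ on $E_j$. If $f<1$ throughout $O_j$, then $\Phi^*-\Phi\ge\min(\varepsilon,(1-\varepsilon)/w)=\varepsilon$ on $O_j$. In both cases $\Delta_j\ge\varepsilon L\ge\log w$.

In the remaining case, choose $u_0\in O_j$ with $f(u_0)=1$, and let $b=\inf(B_0\cap(u_0,\infty))<\lambda^{2j}$. Applying (4) at points of $B_0$ decreasing to $b$ gives $\sum_{i\ge1}\sigma_i(b)\le b$. Consequently
$$w\,f(u)\,u\le b\qquad\text{for all }u\le b .$$
In particular $u_0\le b/w$. So the interval $(b/w,b)$ lies in $(\lambda^{2j-2},\lambda^{2j})$ and misses $B_0$. By (13),
$$\Delta_j\ge(1-\varepsilon)\int_{b/w}^b\Bigl(1-\frac b{wu}\Bigr)d\ell(u)\ge(1-\varepsilon)\log\frac we .$$
This proves (14).

Summing over $j$ shows that every $r\in\mathcal A$ satisfies
$$\mu\cdot r\le\mu\cdot R^*-(1-\varepsilon)\,m\log(w/e).$$
If $(R^*-g\mathbf 1)^+\in\mathcal C$, Theorem 4 gives some $r\in\mathcal A$ with $r\ge R^*-(g+2)\mathbf 1$. Hence $(g+2)M\ge(1-\varepsilon)m\log(w/e)$, and (12) gives (a).

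**Part (b).** The reversed channel has the same $\mathsf{SNR}_k$ and $\mathsf{INR}_i$. In the form (1) we may take $N_0=1$, $P_0=\lambda^{2m}$, $N_i=P_0/\mathsf{INR}_i$ and $P_i=N_i\mathsf{SNR}_i$. The wide users again have $(N_i,P_i)=(1,\lambda^{2m})$. The intervals $(N_i,P_i)$ of the narrow users are now $E_m,\dots,E_1$.

Assign the following sets:

- $\bigcup_jO_j$ to user 0;
- $\bigcup_j(\lambda^{2j-1}+1,\lambda^{2j})$ to each wide user;
- $(2\lambda^{2j-1},\lambda^{2j})$ to the narrow user with interval $E_j$.

This family satisfies (4), because $\sigma_0=\lambda^{2j-1}$ on $E_j$. Relative to $R^*$, user 0 loses nothing and each narrow user loses one bit. Each wide user loses $\sum_j\log(1+\lambda^{1-2j})$, which is less than 1 since $\lambda\ge4$. Theorem 4 now gives (b). ∎

## 8. Proof of Theorem 3

**Achievability.** Use independent Gaussian codebooks. User 0 superposes layers of power $p_j-p_{j-1}$. User $i$ superposes layers of power $s_{j+1}-s_j$, one for each $j$ with $N_i\le s_j<N_i+P_i$. The rates of the layers are the summands in (3).

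Each receiver decodes successively in decreasing order of $j$, treating undecoded layers as noise. For equal $j$, receiver $i$ decodes its own layer first. It stops after its own lowest layer.

Its own layer $j$ then sees total noise $s_j+p_j$. It needs layer $j$ of user 0 only if $s_j>N_i$, and that layer sees noise at most $s_j+p_{j-1}$. The same bound holds at receiver 0, because every nonzero layer has $s_j\ge N_0$. So all the rates in (3) are achievable.

**Converse.** Fix independent inputs. Write $d=d_{X_0}$ and
$$p(s)=\frac{s\,d(s)}{1-d(s)} .$$
By (F1), $0\le p\le P_0$. The Fisher information of $X_0+\sqrt s\,G$ is $J(s)=D(1-d(s))/s$ [8], so $s+p(s)=D/J(s)$. Stam's inequality [9] gives $D/J(s+t)\ge D/J(s)+t$ for $t>0$. Thus $p$ is nondecreasing.

By (F3) and (9),
$$\tfrac1nI(X_0;Y_0)=\frac1{\ln2}\int_{N_0}^\infty\Bigl(\frac1s-\frac1{s+p(s)}\Bigr)ds,$$
$$\tfrac1nI(X_i;Y_i)\le1+\frac1{\ln2}\int_{N_i}^{N_i+P_i}\frac{ds}{s+p(s)} .$$

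On each cell $[s_j,s_{j+1})$, replace $p$ by a constant $p_j\in[p(s_j),p(s_{j+1})]$ that preserves $\int ds/(s+p)$ over the cell. Such a constant exists by the intermediate value theorem. Then replace $p$ by $P_0$ on $[s_q,\infty)$ and by $0$ below $N_0$.

The resulting step function is nondecreasing, and none of the displayed integrals has decreased. For this step function, the integrals divided by $\ln2$ equal the sums in (3). Fano's inequality and compactness of the set of vectors $(p_j)$ complete the proof. ∎

The constant 2 in Theorem 1 is not claimed to be optimal. I do not know whether an explicit region approximates the many-to-one channel to within one bit for every user, as [2] does for $K=1$.

## References

1. G. Bresler, A. Parekh, D. N. C. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," arXiv:0809.3554; *IEEE Trans. Inf. Theory* 56 (2010).
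2. R. Etkin, D. N. C. Tse, H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory* 54 (2008).
3. A. Jovičić, H. Wang, P. Viswanath, "On network interference management," *IEEE Trans. Inf. Theory* 56 (2010).
4. J. Zhu, M. Gastpar, "Lattice codes for many-to-one interference channels with and without cognitive messages," arXiv:1404.0273.
5. V. S. Annapureddy, V. V. Veeravalli, "Gaussian interference networks: sum capacity in the low interference regime and new outer bounds on the capacity region," arXiv:0802.3495.
6. A. Gnanasambandam, R. Chaluvadi, S. Bhashyam, "On the sum capacity of many-to-one and one-to-many Gaussian interference channels," arXiv:1701.04971.
7. J. M. Cioffi, "The Gaussian multiuser channel capacity region," arXiv:2609.17212.
8. D. Guo, S. Shamai, S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory* 51 (2005).
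9. A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control* 2 (1959).
10. H. Gebelein, "Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung," *Z. Angew. Math. Mech.* 21 (1941).
11. R. Zamir, U. Erez, "A Gaussian input is not too bad," *IEEE Trans. Inf. Theory* 50 (2004).
12. W. Nam, S.-Y. Chung, Y. H. Lee, "Nested lattice codes for Gaussian relay networks with interference," arXiv:0902.2436; *IEEE Trans. Inf. Theory* 57 (2011).
13. U. Erez, R. Zamir, "Achieving ½ log(1+SNR) on the AWGN channel with lattice encoding and decoding," *IEEE Trans. Inf. Theory* 50 (2004).
14. G. D. Forney, M. D. Trott, S.-Y. Chung, "Sphere-bound-achieving coset codes and multilevel coset codes," *IEEE Trans. Inf. Theory* 46 (2000).
15. R. Bustin, S. Shamai, "MMSE of 'bad' codes," arXiv:1106.1017.
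16. T. A. Courtade, "Monotonicity of entropy and Fisher information: a quick proof via maximal correlation," *Commun. Inf. Syst.* 16 (2016).
17. A. Raja, V. M. Prabhakaran, P. Viswanath, "The two user Gaussian compound interference channel," arXiv:0801.3112.
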